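\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmbig}{Theorem}
\renewcommand{\thethmbig}{\Alph{thmbig}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\def\Cx{\mathbb{C}}
\def\Chat{\widehat{\mathbb{C}}}
\def\D{\mathbb{D}}
\def\Z{\mathbb{Z}}
\def\id{\mathrm{id}}
\def\Bel{\mathrm{Bel}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{\textsc{Natural families of entire maps, quasiconformal symmetries, and gaps in the singular set}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
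\maketitle

\begin{abstract}
The entire functions quasiconformally equivalent to a given function $f$ form its natural parameter space $M_f$. Eremenko and Lyubich proved that $M_f$ is a complex manifold if the singular set $S(f)$ is finite. A theorem of Ferreira and van Strien asserts that it is a manifold, covered by a marked parameter space, whenever $S(f)\neq\Cx$. We show that this covering statement is false in general, and we find its sharp form for functions of finite order with bounded singular set. It holds for all such functions with singular set $S$ if and only if $S$ is uniformly perfect apart from its isolated points. The main ingredient is a rigidity theorem for quasiconformal solutions of $\psi\circ f=f\circ\varphi$. We also enter the previously excluded case: a generic entire function has $S(f)=\Cx$, and its class $M_f$ is a complex manifold, which we identify.
\end{abstract}

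\section{Introduction}\label{sec:intro}
Let $E$ be the space of entire functions, with the topology of locally uniform convergence. For non-constant $f\in E$, the \emph{singular set} $S(f)$ is the closure in $\Cx$ of the set of critical and finite asymptotic values. Questions of stability under iteration are usually posed within the \emph{equivalence class}
\[ M_f:=\{g\in E: g=\psi\circ f\circ\varphi^{-1}\text{ for some quasiconformal }\psi,\varphi\colon\Cx\to\Cx\}; \]
see \cite{EL92,Rem09,ER15}. A family $f_\lambda=\psi_\lambda\circ f\circ\varphi_\lambda^{-1}$ in $M_f$, parametrised by a Banach analytic manifold, is \emph{natural} if $\psi_\lambda(z)$ and $\varphi_\lambda(z)$ are holomorphic in $\lambda$ for each $z$.

Eremenko and Lyubich \cite{EL92} showed that $M_f$ is a complex manifold when $S(f)$ is finite. For general $f$ with at least two singular values, Ferreira and van Strien \cite{FvS} introduced the manifold
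\[ T_f=T(F)\times(\Cx^*\times\Cx)^2,\qquad F=S(f)\cup\{\infty\}, \]
where $T(F)$ is the Teichm\"uller space of the closed set $F$. They constructed a surjection $\Phi\colon T_f\to M_f$ through which every natural family factors holomorphically. Their main theorem (``Universal natural family'') states that, if $S(f)\ne\Cx$, then $\Phi$ is a covering, so that the complex structure of $T_f$ descends to $M_f$. The resulting structure can be described without reference to $T_f$.

\begin{definition}
A Banach analytic manifold structure on the set $M_f$ is \emph{natural} if a map from a Banach analytic manifold to $M_f$ is holomorphic exactly when it is locally a natural family.
\end{definition}

There is at most one natural structure, because the identity map between two of them is biholomorphic. We show in Theorem \ref{thm:criterion}, with no upper restriction on $S(f)$, that it exists if and only if $\Phi$ is locally injective. The question is therefore when $\Phi$ is locally injective. We shall see that the condition $S(f)\neq\Cx$ is neither sufficient (Subsection \ref{ssec:bounded}) nor necessary (Subsection \ref{ssec:generic}).

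\subsection{Bounded singular sets}\label{ssec:bounded}
\begin{definition}
A compact set $S\subset\Cx$ has \emph{bounded gaps}, with constant $C>1$, if the following holds. Whenever $v\in S$ and the closed disc $\overline D(v,r)$ contains at least two points of $S$ but not all of $S$, there is $v'\in S$ with $r<|v'-v|\le Cr$.
\end{definition}

This is uniform perfectness (see \cite{Sug98}), relaxed to allow isolated points. Finite sets, continua, uniformly perfect Cantor sets, $\{0\}\cup\{1/n\}_{n\ge1}$ and $\{0\}\cup\{2^{-n}\}_{n\ge1}$ have bounded gaps. The set $\{0\}\cup\{1/n!\}_{n\ge1}$ does not.

If $S(f)$ lies in a round disc $\Delta$, the components of $f^{-1}(\Cx\setminus\overline\Delta)$ are the \emph{tracts} of $f$. A function of finite order has finitely many tracts, by the Denjoy--Carleman--Ahlfors theorem.

\begin{thmbig}[Sharp form of the covering theorem]\label{thm:A}
Let $S\subset\Cx$ be a compact set with at least two points. The following are equivalent.
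\begin{enumerate}[(a)]
\item $S$ has bounded gaps.
\item For every entire function $f$ with $S(f)=S$ and finitely many tracts, $M_f$ has a natural complex structure, and $\Phi\colon T_f\to M_f$ is a locally biholomorphic regular covering.
\item For every transcendental entire function $f$ of finite order with $S(f)=S$, the map $\Phi$ is locally injective.
\end{enumerate}
\end{thmbig}

In (b), $M_f$ carries its manifold topology, which is the quotient topology from $T_f$. In the negative direction the choice of topology does not matter.

\begin{cor}\label{cor:false}
There is an entire function $f$ of finite order with $S(f)=\{0\}\cup\{1/n!\}_{n\geq1}$ such that $\Phi$ is not a covering for any topology on $M_f$, and $M_f$ has no natural complex structure.
\end{cor}

\begin{remark}
Thus the main theorem of \cite{FvS} does not hold as stated. The step that fails is local injectivity, \cite[Lemma 3.7]{FvS}. At the end of its proof two quasiconformal maps are modified separately, and nothing ensures that the resulting composition is holomorphic, as the identity principle requires. The construction of $T_f$ and $\Phi$ is unaffected.
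\end{remark}

For finite singular sets, \cite{EL92} needs no assumption on tracts. For infinite ones, the assumption in (b) cannot be dropped.

\begin{thmbig}[Infinitely many tracts]\label{thm:B}
There is an entire function $f$ such that $S(f)$ is compact and has bounded gaps, but $M_f$ has no natural complex structure.
\end{thmbig}

The fibres of $\Phi$ are the orbits of a group of mapping classes. It is known that the modular group of a surface of infinite type need not act discretely, for example because of Dehn twists about short geodesics; see Fujikawa, Shiga and Taniguchi \cite{FST04}. We borrow that mechanism for the implication (c)$\Rightarrow$(a). The implication (a)$\Rightarrow$(b), however, cannot come from a discreteness criterion for the whole modular group of $F$. If $S$ is a segment, maps with dilatation arbitrarily close to $1$ slide $S$ along itself. We have to show that such maps do not lift under $f$ to maps near the identity. We do this by proving that a map with such a lift must turn through a definite angle around each singular value that it moves (Lemma \ref{lem:turn}).

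\subsection{Functions whose singular set is the plane}\label{ssec:generic}
The case $S(f)=\Cx$, excluded from the covering theorem in \cite{FvS}, is the typical one in the sense of Baire. Typically, $\Phi$ is even a bijection. Let $\Bel$ be the open unit ball of $L^\infty(\Cx)$.

\begin{thmbig}[Generic entire functions]\label{thm:C}
There is a dense $G_\delta$ subset of $E$ all of whose elements $f$ have the following properties: $S(f)=\Cx$, the class $M_f$ has a natural complex structure, and
\[ \Phi\colon\Bel\times(\Cx^*\times\Cx)^2\to M_f \]
is biholomorphic.
\end{thmbig}

We do not obtain a geometric characterisation like Theorem \ref{thm:A} for unbounded singular sets.

Section \ref{sec:prelim} collects background, and Section \ref{sec:families} reduces the existence of a natural structure to the discreteness of the fibres of $\Phi$. Section \ref{sec:rigid} contains the rigidity theorem and the positive half of Theorem \ref{thm:A}. Section \ref{sec:twist} completes the proof of Theorem \ref{thm:A} and proves Theorem \ref{thm:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:generic}.

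\section{Preliminaries}\label{sec:prelim}
\subsection{Singular values and inverse branches}
Let $f$ be a non-constant entire function. It is a covering over $\Cx\setminus S(f)$, and $S(\psi\circ f\circ\varphi^{-1})=\psi(S(f))$. If $S(f)$ is bounded and the Jordan curve $J$ surrounds it, then $f^{-1}(J)$ has exactly one component for each tract. In particular, the number of tracts is constant on $M_f$. We use two classical theorems; see \cite{Nev70}.

\begin{theorem}[Gross]\label{thm:gross}
A holomorphic germ of $f^{-1}$ at $w_0\in\Cx$ continues analytically along the ray $\{w_0+te^{i\theta}:t\ge0\}$ for almost every $\theta$.
\end{theorem}

\begin{theorem}[Lindel\"of]\label{thm:lindelof}
Let $h$ be bounded and holomorphic in a Jordan domain $\Omega\subset\Chat$, and continuous on $\overline\Omega\setminus\{\zeta\}$, where $\zeta\in\partial\Omega$. If $h$ has limits at $\zeta$ along both adjacent boundary arcs, then these limits are equal.
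\end{theorem}

The following consequence of Theorem \ref{thm:gross} is well known.

\begin{lemma}\label{lem:noninj}
If an open round disc $D$ meets $S(f)$, then $f$ is non-injective on some component of $f^{-1}(D)$.
\end{lemma}
\begin{proof}
Since $D$ is not evenly covered, it suffices to show that $f(U)=D$ for every component $U$ on which $f$ is injective. By the maximum principle $U$ is simply connected, hence so is $f(U)$. If $f(U)\ne D$, then $D\setminus f(U)$ contains a non-degenerate continuum $X$. Choose $w_0\in f(U)$ off the line through some two points of $X$. The directions of the rays from $w_0$ that meet $X$ contain an interval. So $(f|_U)^{-1}$ continues along a segment from $w_0$ to a point of $X$. This segment lies in $D$, so its lift lies in $U$, a contradiction.
\end{proof}

\subsection{Quasiconformal maps and Teichm\"uller spaces of closed sets}
We write $\mu_\psi$ and $K(\psi)$ for the Beltrami coefficient and dilatation of a quasiconformal map $\psi\colon\Cx\to\Cx$, and refer to \cite{AIM09} for the standard theory. Put
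\[ q_\psi(v,w):=\frac{\psi(w)-\psi(v)}{w-v}\qquad(v\ne w). \]

\begin{lemma}\label{lem:distortion}
For each $N>1$ there is $K_N>1$ such that, if $K(\psi)\le K_N$ and $1/N\le|w-v|/|w'-v|\le N$, then
\[ |q_\psi(v,w)-q_\psi(v,w')|\le\tfrac1{10}|q_\psi(v,w')|. \]
\end{lemma}
\begin{proof}
After composing with affine maps on both sides, $v=\psi(v)=0$ and $w'=\psi(w')=1$. The claim is then that $|\psi(w)/w-1|\le1/10$ for $1/N\le|w|\le N$. It holds because normalised maps tend locally uniformly to the identity as their dilatation tends to $1$.
\end{proof}

\begin{lemma}\label{lem:gapsqc}
If $S$ has bounded gaps and $\psi$ is quasiconformal, then $\psi(S)$ has bounded gaps.
\end{lemma}
\begin{proof}
Let $C$ be the constant of $S$. The map $\psi^{-1}$ is $\eta$-quasisymmetric for some $\eta$; choose $C'>1$ with $\eta(1/C')<1/C$. Suppose that $\overline D(\psi(v),r')$ violates the definition for $\psi(S)$ with constant $C'$, and let $S'$ be the set of points of $S$ mapped into this disc. Then $C|a-v|<|b-v|$ for all $a\in S'$ and $b\in S\setminus S'$. This contradicts the definition for $S$ at the radius $r=\max_{a\in S'}|a-v|$.
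\end{proof}

Let $F\subset\Chat$ be a closed set containing $\infty$ and at least two other points. The \emph{Teichm\"uller space} $T(F)$ consists of the classes $[\psi]$ of quasiconformal maps of $\Cx$, modulo isotopy rel $F$ and post-composition with affine maps. The next theorem is due to Lieb; see \cite[Section 7]{EM00}, \cite{Mit00}, or the summary in \cite[Section 3]{DFM26}.

\begin{theorem}\label{thm:lieb}
The space $T(F)$ is a Banach analytic manifold with the following properties.
\begin{enumerate}[(1)]
\item The projection $\Bel\to T(F)$, $\mu_\psi\mapsto[\psi]$, is a holomorphic split submersion. In particular it has local holomorphic sections. It is biholomorphic if $F=\Chat$.
\item The topology is induced by the metric $d_T([\psi],[\psi'])=\frac12\inf\log K(\psi'\circ\psi^{-1})$, where the infimum is over all representatives.
\item Suppose that $\psi$ fixes $F$ pointwise, so that $\mu_\psi=0$ a.e.\ on $F$. Suppose also that $\psi$ preserves each component $\Omega$ of $\Chat\setminus F$, and that each $\psi|_\Omega$ has a lift to the universal cover $\D$ that extends by the identity to $\partial\D$. Then $\psi$ is isotopic to the identity rel $F$.
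\end{enumerate}
\end{theorem}

Call a family $(\psi_\lambda)$ of quasiconformal maps of $\Cx$ \emph{holomorphic} if $\psi_\lambda(z)$ is holomorphic in $\lambda$ for every $z$. This holds if and only if $\mu_{\psi_\lambda}\in\Bel$ and the values of $\psi_\lambda$ at two given points are holomorphic in $\lambda$; see \cite{AB60}, \cite[Theorem 2]{BR86} and \cite[Section 4.2]{DFM26}. Such a family is continuous in $\lambda$, uniformly in the spherical metric $d_{\Chat}$.

\section{Marked parameter spaces of entire functions}\label{sec:families}
In this section $f$ is any non-constant entire function such that $S=S(f)$ has at least two points. We allow $S=\Cx$, and put $F=S\cup\{\infty\}$. All three main theorems use the following criterion.

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}[(i)]
\item $M_f$ has a natural complex structure.
\item $\Phi$ is locally injective.
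\item Every fibre of $\Phi$ is discrete.
\end{enumerate}
If these hold, then $\Phi$ is a locally biholomorphic regular covering.
\end{theorem}

\subsection{The universal natural family}
This subsection recasts the construction of \cite[Lemmas 3.4 and 3.5]{FvS}, whose lifting argument goes back to \cite{EL92}. We include proofs for completeness.

A \emph{marking} is a pair $(\psi,\varphi)$ of quasiconformal maps of $\Cx$ such that $\psi\circ f\circ\varphi^{-1}$ is entire; equivalently, $\mu_\varphi=f^*\mu_\psi$. A \emph{symmetry} of $f$ is a marking with $\psi\circ f=f\circ\varphi$. If this equation holds with $\psi$ quasiconformal and $\varphi$ a homeomorphism, then $\varphi$ is automatically quasiconformal, since off a discrete set it is locally of the form $f^{-1}\circ\psi\circ f$.

Two markings $(\psi,\varphi)$ and $(\psi',\varphi')$ are \emph{equivalent} if $\psi^{-1}\circ\psi'$ is isotopic to the identity rel $F$ and $\varphi=\varphi'$ on $f^{-1}(S)$. Let $T_f$ be the set of classes $[\psi,\varphi]$, and let $o=[\id,\id]$. Fix distinct $s_0,s_1\in S$ and distinct $z_0,z_1\in f^{-1}(S)$; the latter exist by Picard's theorem. We identify the set of pairs of distinct complex numbers with $\Cx^*\times\Cx$.

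\begin{lemma}\label{lem:coords}
The map $\Phi[\psi,\varphi]:=\psi\circ f\circ\varphi^{-1}$ is well defined, and
\begin{equation}\label{eq:coords}
[\psi,\varphi]\mapsto\big([\psi],\,(\psi(s_0),\psi(s_1)),\,(\varphi(z_0),\varphi(z_1))\big)
\end{equation}
is a bijection from $T_f$ to $T(F)\times(\Cx^*\times\Cx)^2$.
\end{lemma}
\begin{proof}
Surjectivity follows from the measurable Riemann mapping theorem. Suppose that $(\psi,\varphi)$ and $(\psi',\varphi')$ have the same coordinates. Then there is an isotopy $\theta_t$ rel $F$ from the identity to $\theta=\psi^{-1}\circ\psi'$. Lift it to an isotopy $\tilde\theta_t$ of $\Cx\setminus f^{-1}(S)$ starting at the identity, and extend $\tilde\theta=\tilde\theta_1$ by the identity to $f^{-1}(S)$.

We check continuity at $z\in f^{-1}(S)$. The components $V\ni z$ of the preimages of small discs $D$ about $f(z)$ form a neighbourhood basis at $z$. Given $D$, choose a disc $D'$ about $f(z)$ with $\theta_t(D')\subset D$ for all $t$. Then $\tilde\theta(V\cap f^{-1}(D'))\subset V$. Thus $\tilde\theta$ is a continuous bijection of $\Cx$, hence a homeomorphism, and $(\theta,\tilde\theta)$ is a symmetry.

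It follows that $(\psi',\varphi\circ\tilde\theta)$ is a marking that defines the same function as $(\psi,\varphi)$. The maps $\varphi'$ and $\varphi\circ\tilde\theta$ have the same Beltrami coefficient and agree at $z_0$ and $z_1$, so they are equal. Hence the two original markings are equivalent and define the same function.
\end{proof}

We give $T_f$ the complex structure defined by \eqref{eq:coords}.

\begin{lemma}\label{lem:families}
A map from a Banach analytic manifold to $T_f$ is holomorphic if and only if it is locally of the form $\lambda\mapsto[\psi_\lambda,\varphi_\lambda]$ with $(\psi_\lambda)$ and $(\varphi_\lambda)$ holomorphic families. Moreover, $\Phi\colon T_f\to E$ is continuous, and $\Phi(x)(z)$ is holomorphic in $(x,z)$.
\end{lemma}
\begin{proof}
A holomorphic family of markings has holomorphic coordinates. Conversely, given holomorphic coordinates, a local section from Theorem \ref{thm:lieb}(1) provides a holomorphic family $\mu_\lambda\in\Bel$. Integrate $\mu_\lambda$ and $f^*\mu_\lambda$ with the prescribed normalisations to get $\psi_\lambda$ and $\varphi_\lambda$.

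The functions $g_\lambda=\psi_\lambda\circ f\circ\varphi_\lambda^{-1}$ depend continuously on $\lambda$. The Lagrange polynomial taking the values $\psi_\lambda(f(1/k))$ at the nodes $\varphi_\lambda(1/k)$, $1\le k\le n$, is holomorphic in $(\lambda,z)$. Since the nodes are locally bounded, these polynomials converge locally uniformly to $g_\lambda(z)$.
\end{proof}

\subsection{Symmetries and the covering criterion}
The classes of symmetries form a group $\Gamma_f=\Phi^{-1}(f)$ under composition. Since symmetries preserve $S$ and $f^{-1}(S)$, this group acts on $T_f$ by composition on the right, and the action is free. Its orbits are the fibres of $\Phi$, because two markings define the same function exactly when $(\psi^{-1}\circ\psi',\varphi^{-1}\circ\varphi')$ is a symmetry.

The next statement is essentially \cite[Lemma 3.6]{FvS}; compare also the treatment of asymptotic values in \cite{FH09}. We give a short proof.

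\begin{lemma}\label{lem:paths}
If $(\psi_t,\varphi_t)$, $t\in[0,1]$, is a continuous path of symmetries starting at $(\id,\id)$, then $[\psi_t,\varphi_t]=o$ for all $t$.
\end{lemma}
\begin{proof}
The maps $\varphi_t$ permute the discrete set of critical points, so they fix each of them. Hence $\psi_t$ fixes every critical value.

Let $v$ be an asymptotic value, with simple asymptotic curve $\gamma\colon[0,\infty)\to\Cx$, and suppose that $\psi_\tau(v)\ne v$. Along $\gamma'=\varphi_\tau\circ\gamma$ the function $f$ tends to $\psi_\tau(v)$. So suitable tails of $\gamma$ and $\gamma'$ are disjoint and, with a joining arc, form a Jordan curve through $\infty$. The paths $[0,\tau]\ni t\mapsto\varphi_t(\gamma(s))$ join $\gamma$ to $\gamma'$ and tend to $\infty$ as $s\to\infty$. On them $f=\psi_t(f(\gamma(s)))$ is uniformly bounded. Therefore one of the two complementary Jordan domains has cross-cuts from $\gamma$ to $\gamma'$, tending to $\infty$, on which $f$ is uniformly bounded. By the maximum principle $f$ is bounded in that domain, contradicting Theorem \ref{thm:lindelof}.

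So $(\psi_t)$ is an isotopy rel $F$. For $z\in f^{-1}(S)$, the path $\varphi_t(z)$ lies in a fibre of $f$ and is thus constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume (i), and let $x\in T_f$. By Lemma \ref{lem:families}, $\Phi$ is locally a natural family, so it is holomorphic. The identity of $M_f$ is holomorphic and hence locally a natural family, so $\Phi$ has a continuous section $s$ near $\Phi(x)$. Composing the markings with a fixed symmetry, we arrange that $s(\Phi(x))=x$. Represent the points $y$ near $x$ by a holomorphic family $(\psi_y,\varphi_y)$, and put $y'=s(\Phi(y))$. Then $(\psi_y^{-1}\circ\psi_{y'},\varphi_y^{-1}\circ\varphi_{y'})$ is a symmetry that depends continuously on $y$ and equals $(\id,\id)$ at $y=x$. By Lemma \ref{lem:paths}, $y'=y$ on a path-connected neighbourhood of $x$. This proves (ii), and (ii) clearly implies (iii).

Assume (iii). By Theorem \ref{thm:lieb}(2) and Lemma \ref{lem:families}, the metric
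\[ d_f([\psi,\varphi],[\psi',\varphi'])=d_T([\psi],[\psi'])+\sup_{S}d_{\Chat}(\psi,\psi')+\sup_{f^{-1}(S)}d_{\Chat}(\varphi,\varphi') \]
induces the topology of $T_f$. The group $\Gamma_f$ preserves $d_f$, and it acts biholomorphically by Lemma \ref{lem:families}. For $x\in T_f$, discreteness gives $\varepsilon>0$ with $d_f(x,x\gamma)\geq2\varepsilon$ for all $\gamma\in\Gamma_f\setminus\{o\}$. The translates of the open $\varepsilon$-ball about $x$ are then pairwise disjoint. So $\Phi$ is a regular covering of $M_f=T_f/\Gamma_f$. The quotient is Hausdorff, since it injects continuously into $E$, and it inherits a complex structure for which $\Phi$ is locally biholomorphic. A map into $M_f$ is holomorphic exactly when it has local holomorphic lifts. By Lemma \ref{lem:families}, the structure is natural.
\end{proof}

\section{Rigidity of symmetries}\label{sec:rigid}
\begin{definition}
Let $\Delta$ be an open round disc. A symmetry $(\psi,\varphi)$ of $f$ is \emph{anchored on $\partial\Delta$} if every $z\in f^{-1}(\partial\Delta)$ can be joined to $\varphi(z)$ by a path that $f$ maps into the segment $[f(z),\psi(f(z))]$.
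\end{definition}

We deduce the positive half of Theorem \ref{thm:A} from the following result. It makes no assumption on the number of tracts, and its constants do not depend on $f$.

\begin{theorem}\label{thm:rigid}
For every $C>1$ there is $K>1$ with the following property. Let $f$ be an entire function whose singular set $S$ is compact, has diameter $d>0$, and has bounded gaps with constant $C$. Let $\Delta\supset S$ be an open round disc, and let $(\psi,\varphi)$ be a symmetry of $f$ anchored on $\partial\Delta$. If $K(\psi)\le K$ and $|\psi(w)-w|\le d/32$ on $\overline\Delta$, then $\psi$ is isotopic to the identity rel $S\cup\{\infty\}$.
\end{theorem}

The function $f$ enters the proof only through the next lemma, which treats all singular values in the same way.

\begin{lemma}\label{lem:turn}
Let $(\psi,\varphi)$ be a symmetry of a non-constant entire function $f$, anchored on $\partial\Delta$. Let $v\in S(f)\cap\Delta$, and suppose that $b:=\psi(v)-v\ne0$. Then there is a point $w=v+tb\in\overline\Delta$, with $t>0$, such that
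\[ \re\frac{\psi(w)-\psi(v)}{b}\le-1. \]
In particular, $\re q_\psi(v,w)<0$ and $|\psi(w)-\psi(v)|\ge|b|$.
\end{lemma}
\begin{proof}
After an affine change of coordinates in the range, $v=0$ and $\psi(0)=1$. Suppose that the conclusion fails, so that $\re\psi>0$ on the segment $[0,\infty)\cap\overline\Delta$. For $\eta>0$ put
\[ D=D(0,\eta),\qquad H=\{w:\re w>3\eta\}. \]
By compactness we can choose $\eta$ so small that:
\begin{itemize}
\item $D\subset\Delta$ and $\psi(D)\subset H$;
\item if $w_0\in D$, $w_1\in\partial\Delta$ and $|\arg(w_1-w_0)|<\eta$, then $w_1\in H$ and $\psi([w_0,w_1])\subset H$.
\end{itemize}

By Lemma \ref{lem:noninj} and the open mapping theorem, some component $U$ of $f^{-1}(D)$ contains distinct non-critical points $p_0,p_0'$ with the same image $w_0$. By Theorem \ref{thm:gross}, both corresponding inverse branches continue along some segment $L=[w_0,w_1]$ as above. This gives lifts $\alpha$ and $\alpha'$ of $L$, from $p_0$ to $p_1$ and from $p_0'$ to $p_1'$, say. They are simple analytic arcs without critical points, and they are disjoint by uniqueness of continuation.

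Let $\sigma$ be the path from $p_1$ to $p_1'$ that follows $\alpha$ backwards, then a path in $U$, and then $\alpha'$. Thus $f(\sigma)\subset D\cup L$. Let $\sigma'$ be the path from $p_1$ to $p_1'$ that follows the anchoring path from $p_1$ to $\varphi(p_1)$, then $\varphi\circ\sigma$, and then the anchoring path from $\varphi(p_1')$ back to $p_1'$. Since $H$ is convex,
\[ f(\sigma')\subset[w_1,\psi(w_1)]\cup\psi(D\cup L)\subset H. \]
Let $Z$ be the closed curve formed by $\sigma$ and the reverse of $\sigma'$.

Take $\xi\in\alpha$ with $\re f(\xi)=2\eta$. In a small neighbourhood of $\xi$, the curve $Z$ consists of a single passage along $\alpha$. So the winding numbers of $Z$ on the two sides of $\alpha$ differ by one, and one of them is non-zero. Since $f$ is injective near $\xi$, we find a point $\zeta$ in a bounded component $\Omega$ of $\Cx\setminus Z$ such that
\[ \eta<\re f(\zeta)<3\eta\quad\text{and}\quad f(\zeta)\notin L. \]
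One of the two vertical half-lines starting at $f(\zeta)$ avoids $D\cup L\cup H$. But $f(\Omega)$ is a bounded open set containing $f(\zeta)$, and
\[ \partial f(\Omega)\subset f(\partial\Omega)\subset f(Z)\subset D\cup L\cup H. \]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $K=K_N$ be given by Lemma \ref{lem:distortion} for $N=\max\{100,2C\}$, and write $q=q_\psi$.

\medskip\noindent\emph{Step 1: $\psi$ fixes $S$ pointwise.}
Let $X=\{v\in S:\psi(v)\ne v\}$. For $0<r\le d/4$, consider the statement
\begin{equation}\tag{$P_r$}
|q(v,w)-1|\le\tfrac14\quad\text{for all $v\in X$ and $w\in\overline\Delta$ with }|w-v|\ge r.
\end{equation}
It holds for $r=d/4$, because $|\psi-\id|\le d/32$ on $\overline\Delta$. We show that $(P_r)$ implies both
\begin{equation}\label{eq:displacement}
|\psi(v)-v|\le r/50\quad\text{for all }v\in S
\end{equation}
and $(P_{r/2})$. By induction, $X$ is then empty.

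Assume $(P_r)$, and let $v\in X$. The disc $\Delta$ contains a point of $S$ at distance at least $d/2$ from $v$, hence also a point at distance exactly $r$. Comparing with this point, Lemma \ref{lem:distortion} gives
\begin{equation}\label{eq:below}
|q(v,w)-1|\le\tfrac14+\tfrac1{10}\cdot\tfrac54=\tfrac38\qquad\text{for }r/100\le|w-v|\le r.
\end{equation}
Thus $\re q(v,w)>0$ for all $w\in\overline\Delta$ with $|w-v|\ge r/100$. The point $w$ provided by Lemma \ref{lem:turn} must therefore satisfy $|w-v|<r/100$. Since $\psi$ is a homeomorphism, \eqref{eq:below} yields
\[ |\psi(v)-v|\le|\psi(w)-\psi(v)|\le\max_{|u-v|=r/100}|\psi(u)-\psi(v)|\le\frac{11}{8}\cdot\frac r{100}. \]
This proves \eqref{eq:displacement}.

Again let $v\in X$. By \eqref{eq:displacement}, the disc $\overline D(v,r)$ contains the two distinct points $v,\psi(v)\in S$. It does not contain $S$, as $2r<d$. Hence there is $v'\in S$ with $r<|v'-v|\le Cr$. Applying \eqref{eq:displacement} to $v$ and $v'$ gives $|q(v,v')-1|\le1/25$. For $r/2\le|w-v|\le r$, Lemma \ref{lem:distortion} now gives
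\[ |q(v,w)-1|\le\tfrac1{25}+\tfrac1{10}\cdot\tfrac{26}{25}<\tfrac14. \]
This proves $(P_{r/2})$.

\medskip\noindent\emph{Step 2: a displacement bound away from the punctures.}
For each isolated point $v$ of $S$, put $\rho_v=\dist(v,S\setminus\{v\})$ and $B_v=\{0<|w-v|<\rho_v/3\}$. Fix $s_0\in S$ and put $B_\infty=\{|w-s_0|>2d\}$. These punctured discs have pairwise disjoint closures and form a locally finite family in $\Cx\setminus S$. Let $W$ be the complement of their union in $\Cx\setminus S$. We claim that
\begin{equation}\label{eq:thick}
|\psi(w)-w|\le\tfrac1{10}\dist(w,S)\qquad\text{for }w\in W.
\end{equation}
Let $v\in S$ be nearest to $w$, and let $r=|w-v|$. There is $v'\in S$ with $r/N\le|v'-v|\le Nr$, as the following three cases show.
\begin{itemize}
\item If $\overline D(v,r)\cap S=\{v\}$, then $v$ is isolated and $r<\rho_v\le3r$.
\item If $S\subset\overline D(v,r)$, then $r\le|w-s_0|\le2d$, and some $v'\in S$ satisfies $r\geq|v'-v|\ge d/2\ge r/4$.
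\item Otherwise the bounded gaps condition applies.
\end{itemize}
By Step 1, $q(v,v')=1$ and $\psi(v)=v$. So $|\psi(w)-w|=r|q(v,w)-1|\le r/10$ by Lemma \ref{lem:distortion}, which is \eqref{eq:thick}.

\medskip\noindent\emph{Step 3: the isotopy.}
Let $\Omega$ be a component of $\Cx\setminus S$, with universal covering $\pi\colon\D\to\Omega$. The set $W\cap\Omega$ is a deformation retract of $\Omega$, so $\widetilde W=\pi^{-1}(W\cap\Omega)$ is non-empty and connected. By \eqref{eq:thick} and the Schwarz lemma, the segments $[w,\psi(w)]$, $w\in W\cap\Omega$, lie in $\Omega$ and have uniformly bounded hyperbolic length. In particular, $\psi(\Omega)=\Omega$. Lifting these segments defines a continuous lift of $\psi$ on $\widetilde W$ with bounded hyperbolic displacement. By connectedness it is the restriction of a lift $\tilde\psi\colon\D\to\D$ of $\psi|_\Omega$.

The map $\tilde\psi$ is quasiconformal, so it extends continuously to $\overline\D$. It fixes every point of $\partial\D$ in the closure of $\widetilde W$. Each component of $\D\setminus\widetilde W$ covers one of the punctured discs, so it lies within bounded distance of a horodisc and accumulates at only one point of $\partial\D$. It cannot, therefore, contain the intersection of $\D$ with a neighbourhood of a boundary point. Hence $\widetilde W$ accumulates everywhere on $\partial\D$, and $\tilde\psi$ is the identity there. Theorem \ref{thm:lieb}(3) completes the proof.
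\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}, (a)$\Rightarrow$(b)]
By Theorem \ref{thm:criterion}, it suffices to show that if $x_n\to x$ in $T_f$ and $\Phi(x_n)=\Phi(x)=g$, then $x_n=x$ for large $n$. Using a holomorphic family of markings near $x$, we can write
\[ x=[\psi,\varphi],\qquad x_n=[\psi_n\circ\psi,\varphi_n\circ\varphi], \]
where $\psi_n,\varphi_n\to\id$ locally uniformly and $K(\psi_n)\to1$. Each $(\psi_n,\varphi_n)$ is a symmetry of $g$. The function $g$ has finitely many tracts, and $S(g)$ has bounded gaps by Lemma \ref{lem:gapsqc}.

Fix an open round disc $\Delta\supset S(g)$. For large $n$, the segments $[w,\psi_n(w)]$ with $w\in\partial\Delta$ avoid $S(g)$. For $z\in g^{-1}(\partial\Delta)$, let $\varphi_n^*(z)$ be the endpoint of the lift of $[g(z),\psi_n(g(z))]$ that starts at $z$. Both $\varphi_n^*$ and $\varphi_n$ are continuous lifts of $\psi_n\circ g$ on $g^{-1}(\partial\Delta)$. So they agree on a component of this set as soon as they agree at one of its points.

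Choose a point $\zeta$ in each component, and a neighbourhood $U_\zeta$ of it that $g$ maps conformally onto a round disc. There are finitely many components, so for large $n$ we have $\varphi_n(\zeta)\in U_\zeta$ for every chosen point, and then $\varphi_n(\zeta)=\varphi_n^*(\zeta)$. Thus $(\psi_n,\varphi_n)$ is anchored on $\partial\Delta$ for large $n$.

By Theorem \ref{thm:rigid}, $\psi_n$ is isotopic to the identity rel $S(g)\cup\{\infty\}$ for large $n$. For $j=0,1$, the points $\varphi_n(\varphi(z_j))$ then lie in the same fibre of $g$ as their limit $\varphi(z_j)$, so they eventually equal it. Hence $x_n$ and $x$ have the same coordinates \eqref{eq:coords}.
\end{proof}

\section{Symmetries accumulating at the identity}\label{sec:twist}
\subsection{Twisting in wide gaps}
\begin{lemma}\label{lem:twist}
Let $f$ be an entire function whose singular set $S$ is compact and does not have bounded gaps. Suppose that there are $\delta>0$ and $m\geq1$ such that, for every round disc $D$ of diameter less than $\delta$, each component of $f^{-1}(D)$ is bounded and is mapped with degree at most $m$. Then $o$ is not isolated in $\Phi^{-1}(f)$.
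\end{lemma}
\begin{proof}
For every $n\ge3$ there are $v_n\in S$ and $r_n>0$ such that $\overline D(v_n,r_n)$ contains at least two points of $S$ but not all of them, and $S$ misses $\{r_n<|w-v_n|\le n^2r_n\}$. In particular $n^2r_n<\diam S$. So the annuli
\[ A_n=\{2r_n\le|w-v_n|\le2nr_n\} \]
avoid $S$, and their diameters tend to zero. Let $\psi_n$ be the identity off $A_n$, and on $A_n$ let
\[ \psi_n(w)=v_n+(w-v_n)\exp\left(2\pi i\,m!\,\frac{\log\big(|w-v_n|/(2r_n)\big)}{\log n}\right). \]
This is the $m!$-th power of a Dehn twist, and $K(\psi_n)=1+O(1/\log n)$.

For large $n$, the components of $f^{-1}(A_n)$ form a locally finite family of compact annuli, each covering $A_n$ with some degree $k\le m$. On such an annulus, $\psi_n$ lifts to the $(m!/k)$-th power of a Dehn twist, which is the identity on both boundary curves. Extending by the identity, we obtain a homeomorphism $\varphi_n$ of $\Cx$ with $\psi_n\circ f=f\circ\varphi_n$.

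The maps $\psi_n$ and $\varphi_n$ fix $S$ and $f^{-1}(S)$ pointwise, respectively. So $[\psi_n,\varphi_n]\to o$ in the coordinates \eqref{eq:coords}. On the other hand, $A_n$ separates two points of $S$ from $\infty$ and a third point of $S$. The Dehn twist in $A_n$ has infinite order in the mapping class group of the sphere with these four marked points \cite[Chapter 3]{FM12}. Hence $[\psi_n,\varphi_n]\ne o$.
\end{proof}

Entire functions with a prescribed singular set are known to exist; see \cite{BT19}. We also need control of the order and of the local degrees, and obtain it by a surgery on the cosine.

\begin{lemma}\label{lem:cosine}
Let $S\subset\Cx$ be compact, with at least two points. There are a transcendental entire function $f$ of finite order with $S(f)=S$, and $\delta>0$, such that the degree hypothesis of Lemma \ref{lem:twist} holds with $m=2$.
\end{lemma}
\begin{proof}
After an affine change, $\pm1\in S\subset\overline D(0,R)$. Let $Q$ be the rectangle $[-\frac12,2R]\times[-2R,2R]$. Choose points $v_j\in S$, for $j\in3\Z$, that are dense in $S$ and satisfy $(-1)^j\re v_j\ge0$. Both $(-1)^j$ and $v_j$ lie in the rectangle $(-1)^jQ$, at distance at least $1/2$ from its boundary. Divide this rectangle into four triangles with common vertex $(-1)^j$. Let $h_j$ be the homeomorphism of $\Cx$ that is affine on each triangle, sends $(-1)^j$ to $v_j$, and is the identity off the rectangle. All the $h_j$ are $L$-bi-Lipschitz for some $L=L(R)$. Define
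\[ G(z)=\begin{cases}h_j(\cos z),&|\re z-j\pi|\le\pi,\ j\in3\Z,\\ \cos z,&\text{elsewhere.}\end{cases} \]
The cosine maps the line $\ell_k=\{\re z=k\pi\}$ onto $(-1)^k[1,\infty)$. In particular $\cos(\ell_{j\pm1})$ misses $(-1)^jQ$, so $G$ is continuous and quasiregular. Write $G=f\circ\chi$ with $f$ entire and $\chi$ quasiconformal. Since $|G(z)|\le e^{|z|}+4R$ and $\chi^{-1}$ grows at most polynomially, $f$ has finite order. Its critical points are the points $\chi(k\pi)$, $k\in\Z$. So $f$ is transcendental, and its critical values form a dense subset of $S$.

On the closed strip between $\ell_k$ and $\ell_{k+1}$, the map $G$ is the cosine followed by a single $L$-bi-Lipschitz map. Hence $G$ is injective in the open strip, and $\dist(G(\ell_k),G(\ell_{k+1}))\ge\delta:=2/L$. Let $D$ be a disc of diameter less than $\delta$, and let $U$ be a component of $G^{-1}(D)$. Then $U$ meets at most one of the lines $\ell_k$, so it lies in two adjacent strips. Also $G(z)\to\infty$ as $|\im z|\to\infty$. Thus $U$ is bounded, and $G\colon U\to D$ is proper of degree at most two. In particular $f$ has no finite asymptotic values, and $S(f)=S$.
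\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:A}, and proof of Corollary \ref{cor:false}]
Functions of finite order have finitely many tracts, so (b) implies (c). If (a) fails, Lemmas \ref{lem:twist} and \ref{lem:cosine} show that (c) fails. For the corollary, take $S=\{0\}\cup\{1/n!\}_{n\geq1}$. Coverings are locally injective, and the last assertion follows from Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Infinitely many tracts}
Without wide gaps there is no room for a full twist of small dilatation. We use instead small rotations of regular polygons of critical values, each polygon coming from a different part of the plane.

\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{The function.} Let $f_0(z)=\exp(e^z)$, so that $S(f_0)=\{0,1\}$. The set $\{|f_0|<1/2\}$ has infinitely many components $V_n$, $n\in\Z$, which form a locally finite family. On each of them, $f_0$ is a universal covering of $\{0<|w|<1/2\}$. For $n\geq3$, put $a_n=2^{-n}$, $\varepsilon_n=a_n/20$, $\omega_n=e^{2\pi i/n}$, and
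\[ R_n(w)=a_n+w+\frac{\varepsilon_n^{\,n}}{(n-1)w^{n-1}}. \]
The finite critical values of $R_n$ form the regular polygon
\[ P_n=\Big\{a_n+\frac n{n-1}\varepsilon_n\omega_n^k:0\le k<n\Big\}\subset D(a_n,2\varepsilon_n), \]
and
\begin{equation}\label{eq:rotation}
R_n(\omega_nw)-a_n=\omega_n(R_n(w)-a_n).
\end{equation}
The discs $B_n=\overline D(a_n,3\varepsilon_n)$ are pairwise disjoint.

Fix a smooth function $\kappa$ equal to $1$ on $\{|w|\le1/4\}$ and to $0$ on $\{|w|\ge1/3\}$, and let $h_n=\kappa R_n+(1-\kappa)\,\id$. On $\{|w|\ge1/5\}$, both $R_n-\id$ and $h_n-\id$ tend to zero in $C^1$. So there is $n_0\geq3$ such that, for $n\ge n_0$, the map $h_n$ is $2$-quasiregular on $\Cx^*$ with set of critical values $P_n$, and both $R_n$ and $h_n$ map $\{|w|\ge1/5\}$ outside $B_n$. Define $G=h_n\circ f_0$ on $V_n$ for $n\ge n_0$, and $G=f_0$ elsewhere. Then $G$ is quasiregular, so $G=f\circ\chi$ with $f$ entire and $\chi$ quasiconformal.

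\medskip\noindent\emph{Its singular set.} Suppose that $G$ tends to $a\in\Cx$ along a curve $\gamma$ going to infinity. Choose $\rho\in(1/3,1/2)$ with $\rho\ne|a|$. Since $G=f_0$ on $\{|f_0|\geq\rho\}$, a tail of $\gamma$ avoids $\{|f_0|=\rho\}$. Either $G=f_0$ on this tail, and then $a\in\{0,1\}$, or the tail lies in a single $V_n$ with $n\ge n_0$. In the second case $f_0\circ\gamma$ converges to a point of $\{0<|w|\le\rho\}$, because $h_n$ has discrete fibres and a pole at $0$. This is impossible, as $S(f_0)=\{0,1\}$. The values $0$ and $1$ remain asymptotic values, in $V_0$ and along the negative real axis. Hence
\[ S(f)=\{0,1\}\cup\bigcup_{n\ge n_0}P_n. \]
This compact set has bounded gaps. Indeed, the successive distances from a vertex of a regular polygon to its other vertices increase by factors of at most $2$, and $\diam P_n$ is comparable to $2^{-n}$. For $k<n$, the distances from points of $P_n\cup\{0\}$ to points of $P_k$ are comparable to $2^{-k}$. Finally, $1$ has distance comparable to $1$ from all the other points.

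\medskip\noindent\emph{The symmetries.} Fix $n\geq n_0$. Let $\vartheta(r)$ be $0$ for $r\le2\varepsilon_n$, be $2\pi/n$ for $r\ge3\varepsilon_n$, and be linear in between. Put
\[ \tau_n(w)=a_n+(w-a_n)e^{-i\vartheta(|w-a_n|)},\qquad \psi_n(w)=\tau_n\big(a_n+\omega_n(w-a_n)\big). \]
Then $\psi_n$ is the identity off $B_n$, it permutes $P_n$ cyclically, and $K(\psi_n)\to1$.

The preimage under $R_n$ of $\Chat\setminus\overline D(a_n,2\varepsilon_n)$ consists of two Jordan domains $W_\infty\ni\infty$ and $W_0\ni0$. In suitable conformal coordinates on them, $R_n-a_n$ is a power map, of degree $1$ and $n-1$ respectively. So $\tau_n$ lifts under $R_n$ to a homeomorphism $\tilde\tau_n$ that fixes $0$ and $\infty$ and is the identity off $W_0\cup W_\infty$. By \eqref{eq:rotation}, the map $\theta_n(w)=\tilde\tau_n(\omega_nw)$ preserves $W_\infty$ and satisfies $R_n\circ\theta_n=\psi_n\circ R_n$. Since $R_n$ is injective on $W_\infty$, the map $\theta_n$ is the identity on $W_\infty\setminus R_n^{-1}(B_n)$, a set that contains $\{|w|\ge1/5\}$. Consequently
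\[ h_n\circ\theta_n=\psi_n\circ h_n\quad\text{on }\Cx^*. \]

On $V_n$, let $\varphi_n$ be the lift of $\theta_n$ under $f_0$ that is the identity on the connected set $V_n\cap\{|f_0|\ge1/5\}$. Outside $V_n$, the map $G$ agrees with the one obtained by omitting the $n$-th modification, which has no singular values in $B_n$. Also $G(\partial V_n)$ misses $B_n$. So the components of $G^{-1}(B_n)\setminus V_n$ form a locally finite family of closed discs, each mapped homeomorphically onto $B_n$. On each of them let $\varphi_n$ be the lift of $\psi_n$, and let $\varphi_n$ be the identity at all remaining points. Then $\varphi_n$ is a homeomorphism of $\Cx$ with $G\circ\varphi_n=\psi_n\circ G$.

Thus $x_n=[\psi_n,\chi\circ\varphi_n\circ\chi^{-1}]$ lies in $\Phi^{-1}(f)$, and $x_n\ne o$ because $\psi_n$ moves singular values. In \eqref{eq:coords}, take $s_0=0$ and $s_1=1$, and take $z_0,z_1\in\chi(f_0^{-1}(1))$; by Lemma \ref{lem:families} this choice does not affect the topology. These four points are fixed by the respective maps, so $x_n\to o$. Theorem \ref{thm:criterion} completes the proof.
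\end{proof}

\section{Generic entire functions}\label{sec:generic}
Let $\mathcal R$ be the set of $f\in E$ for which $(\id,\id)$ is the only quasiconformal solution of $\psi\circ f=f\circ\varphi$. It contains no constants. Theorem \ref{thm:C} follows from the next lemma.

\begin{lemma}\label{lem:residual}
The set $\mathcal R$ is a dense $G_\delta$ in $E$.
\end{lemma}
\begin{proof}
For $m\ge1$, let $\mathcal Q_m$ be the compact set of $m$-quasiconformal maps $h$ of $\Cx$ with $|h(0)|\le m$ and $1/m\le|h(1)-h(0)|\le m$. Let $\mathcal K_m$ be the compact set of pairs $(\psi,\varphi)\in\mathcal Q_m^2$ with
\[ \max_{|z|\le m}\big(|\psi(z)-z|+|\varphi(z)-z|\big)\ge1/m. \]
The set of $f\in E$ satisfying $\psi\circ f=f\circ\varphi$ for some pair in $\mathcal K_m$ is closed. The union of these sets is $E\setminus\mathcal R$, so $\mathcal R$ is a $G_\delta$.

For density, fix $p\in E$ and $r,\varepsilon>0$. For $k\ge3$, put $c_k=r+k$ and choose $v_k$ so that $(v_k)$ is dense in $\Cx$. By the theorems of Weierstrass and Mittag-Leffler, there are entire functions $g$ and $u$ such that $g$ vanishes exactly at the points $c_k$, with order $k+1$, and
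\begin{equation}\label{eq:jets}
u(z)=v_k+(z-c_k)^k+O\big((z-c_k)^{k+1}\big)\qquad\text{as }z\to c_k.
\end{equation}
Adding to $u$ the product of $g$ and a Taylor polynomial of $(p-u)/g$ at $0$, we arrange that $|u-p|<\varepsilon$ on $\overline D(0,r)$. All the functions $f_{a,b}(z)=u(z)+(a+bz)g(z)$ satisfy \eqref{eq:jets}.

Consider
\[ Y=\{(z,a,b)\in\Cx^3:g(z)\ne0,\ f_{a,b}'(z)=0\}. \]
The derivatives of $f'_{a,b}(z)$ with respect to $a$ and $b$ are $g'(z)$ and $g(z)+zg'(z)$. They do not both vanish when $g(z)\ne0$, so $Y$ is a complex manifold of dimension two. At a point of $Y$ where $f_{a,b}''(z)=0$, the vector $\partial/\partial z$ is tangent to $Y$. Such a point is critical for the projection $Y\to\Cx^2$, $(z,a,b)\mapsto(a,b)$. By Sard's theorem, this projection has a regular value $(a,b)$ so small that $f=f_{a,b}$ satisfies $|f-p|<2\varepsilon$ on $\overline D(0,r)$.

For each $k\ge3$, the point $c_k$ is now the only point where $f$ has local degree $k$. A symmetry $(\psi,\varphi)$ preserves local degrees, so $\varphi(c_k)=c_k$ and $\psi(v_k)=v_k$ for all $k$. By density, $\psi=\id$. Then $\varphi$ is conformal and fixes every $c_k$, so $\varphi=\id$. Hence $f\in\mathcal R$.
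\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $f\in\mathcal R$. If a closed disc avoided $S(f)$, every quasiconformal map supported in it would lift to a symmetry of $f$. So $S(f)=\Cx$, and $T(F)=\Bel$ by Theorem \ref{thm:lieb}(1). The group $\Gamma_f$ is trivial, so $\Phi$ is a bijection. By Theorem \ref{thm:criterion}, $M_f$ has a natural complex structure and $\Phi$ is biholomorphic.
\end{proof}

\end{document}
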